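\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dist}{\mathrm{dist}}

\title[Proper curves without gluing]{Proper curves in Stein manifolds with density property, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Andrist and Wold that every open Riemann surface has a proper holomorphic immersion into every Stein manifold of dimension $n\geq2$ with the density or volume density property, and a proper holomorphic embedding if $n\geq3$. All maps in the construction are defined on the whole surface and are obtained by applying complete flows to a single point. No gluing lemma, Riemann--Hilbert problem or Oka principle is used.
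\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By classical results of Bishop and Narasimhan, $\CC^3$ contains a properly embedded copy of each open Riemann surface, and $\CC^2$ a properly immersed one. Andrist and Wold \cite{AW} extended this to Stein targets with many complete vector fields. We give a new proof of their theorem:

\begin{theorem*}[\ref{thm:main}]
Suppose that $\cR$ is an open Riemann surface, and that the Stein manifold $X$ has the density property or the volume density property.
\begin{itemize}
\item[(a)] For $\dim X\geq3$, the surface $\cR$ embeds properly holomorphically into $X$.
\item[(b)] For $\dim X=2$, it immerses properly holomorphically into $X$.
\end{itemize}
\end{theorem*}

For $\cR\neq\CC$, the preprint version of \cite{AW} also assumes that certain sublevel sets in $X$ have connected complements. We do not need this hypothesis. It is also absent from the generalizations by Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW} and by Forstneri\v c \cite{F19}. Those papers treat sources of higher dimension and prescribed homotopy classes, which we do not consider.

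\medskip

The proofs in \cite{AW,AFRW,F19} alternate between three operations. The boundary of a compact piece of the source is pushed towards infinity by results of Drinovec Drnov\v sek and Forstneri\v c \cite{DF07,DF10}, which rest on Riemann--Hilbert problems and on gluing of sprays. The map is extended across a bump by thickening it, applying the Anders\'en--Lempert theorem, and gluing with the splitting lemma for biholomorphic maps from \cite{F03}. Critical levels of the source are crossed by a separate argument. For the density property, the second operation can now be replaced by Kusakabe's theorem \cite{Kus} that complements of holomorphically convex compact sets are Oka manifolds. That route depends on gluing as well, through Oka theory.

We replace all three operations by a single one, Proposition \ref{prop:attach}. Suppose that a domain $B\subset\cR$ is attached to a domain $A$ along some arcs $\Gamma$, without overlap, and that $K\subset L$ are balls in $X$. We want to approximate a map $f$ on $A$ by a map which avoids $K$ on $B$, and avoids $L$ on the outer boundary $T$ of $B$. In other words, the new graph has to miss
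\[
S=(B\times K)\cup(T\times L).
\]
We join a distant constant map $p$ to $f$ by a homotopy which is controlled only on $\Gamma$. Then we cut off the velocity field of this homotopy near $S$, and approximate its flow by an automorphism of $\cR\times X$. The image of $\cR\times\{p\}$ is the new graph.

Two observations make this work. The first is that, although $S$ need not be holomorphically convex, passing to its hull adds nothing over $\Gamma$, because $\Gamma$ consists of peak points of $B$. This takes the place of the Riemann--Hilbert problem. The second is that all our maps factor through Euclidean spaces, where the homotopy is supplied by Mergelyan's theorem on arcs. Thus $B$ can have any topology, and there is no critical case. The tools are classical: Theorems A and B, the approximation theorems of Runge, Mergelyan and Oka--Weil, Rossi's local maximum principle, the product formula for flows, and elementary differential topology.

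\medskip

Several ideas are borrowed. The closest earlier result is a lemma of Forstneri\v c and Wold \cite[Lemma 3.2]{FW}, who move a graph over a convex set to a constant one by fibred automorphisms which almost fix an obstacle. It is based on Anders\'en--Lempert theory \cite{AL} with parameters \cite{Kut,V1}. Du, Guo, Wang and Xie \cite{DGWX1,DGWX2} give volume preserving versions for $(\CC^*)^n$; complex time, cut-off potentials and Bernstein polynomials are used there much as they are here. In those results the entire moving graph stays outside the obstacle, whereas ours may run through $S$ over $B\setminus A$. Our hull computation is a variant of \cite[Lemma 6.5]{F99}. Composed sprays are due to Gromov \cite{Gro}, and Morse indices in $X$ serve a similar purpose in \cite{AFRW}. Treating strips across a collar before the rest of it is familiar from the work of Alarc\'on and L\'opez \cite{AlLo}.

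\section{Density Property}
\label{sec:density}

All vector fields in this section are holomorphic. A vector field is \emph{complete} if its flow exists for all complex times. We write $\Lie(X)$ for the Lie algebra generated by the complete fields on $X$, and take closures with respect to locally uniform convergence. The following notions are due to Varolin \cite{V1,V2}.

\begin{definition}
The \emph{density property} of $X$ means that $\overline{\Lie(X)}$ contains every vector field. The \emph{volume density property} with respect to a holomorphic volume form $\omega$ means that the complete fields $V$ with $d(\iota_V\omega)=0$ generate a dense Lie subalgebra of the algebra of all fields satisfying this equation.
\end{definition}

From now on $\cR$ is an open Riemann surface, $X$ is a Stein manifold of dimension $n\geq2$ with one of these two properties, and $I=[0,1]$. We realize $X$ as a closed submanifold of $\CC^m$ with coordinates $x_1,\dots,x_m$. After a generic translation, $\tau(x)=|x|^2$ is a Morse function on $X$, and all its critical points have index at most $n$ \cite[\S\S6--7]{Mil}. By a \emph{ball} in $X$ we mean a set $\{\tau\leq c\}$. Balls are compact and $\cO(X)$-convex.

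The two density properties enter the proof only through the next lemma.

\begin{lemma}
\label{lem:operators}
There are finitely many linear holomorphic differential operators $P_j$ from functions to vector fields on $X$ such that $P_j(\cO(X))\subset\overline{\Lie(X)}$, and such that the fields $P_j(1)$ span every tangent space of $X$.
\end{lemma}

\begin{proof}
For the density property, put $P_j(u)=uV_j$, where $V_j$ is the image of $\partial/\partial x_j$ under a holomorphic bundle projection $X\times\CC^m\to TX$. Such a projection exists by Theorem B.

For the volume density property, let $\eta_j$ run through the $(n-2)$-forms $x_{i_1}\,dx_{i_2}\wedge\dots\wedge dx_{i_{n-1}}$ on $X$, and define $P_j$ by
\[
\iota_{P_j(u)}\omega=d(u\eta_j).
\]
The right hand side is closed, so $P_j(u)\in\overline{\Lie(X)}$. The forms $d\eta_j$ span $\Lambda^{n-1}T^*X$, so the fields $P_j(1)$ span $TX$.
\end{proof}

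In this paper a \emph{spray} is a map
\[
\sigma:\CC^N\times X\to X,\qquad \sigma(w,x)=\varphi^N_{w_N}\circ\dots\circ\varphi^1_{w_1}(x),
\]
where the $\varphi^i$ are the flows of complete fields. It is \emph{dominating} on $Q\subset X$ if these fields span $T_xX$ for all $x\in Q$. The following fact is well known, see \cite{KK}.

\begin{corollary}
\label{cor:spray}
For each compact $Q\subset X$ there is a spray dominating on $Q$.
\end{corollary}

\begin{proof}
Let $\mathcal D_x\subset T_xX$ be spanned by the values of the complete fields. The fields with values in $\mathcal D_x$ at every point $x$ form a closed vector space which is invariant under automorphisms. Differentiating along flows, we see that it is stable under brackets with complete fields. So it contains $\overline{\Lie(X)}$, and $\mathcal D_x=T_xX$ by Lemma \ref{lem:operators}. By compactness, finitely many complete fields suffice on $Q$.
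\end{proof}

\begin{definition}
Let $\cF$ be the set of maps $\cR\to X$ of the form $s\circ h$, where $h:\cR\to\CC^N$ and $s:\CC^N\to X$ are holomorphic and $N$ is arbitrary.
\end{definition}

Constant maps belong to $\cF$. If $f\in\cF$, then also $\sigma(h,f)\in\cF$ for every spray $\sigma:\CC^N\times X\to X$ and every holomorphic $h:\cR\to\CC^N$.

From Anders\'en--Lempert theory we need only the following statement on ordinary differential equations. It combines the product formulas for the flows of sums and brackets with the continuous dependence of a flow on its field; see \cite{V1} or \cite[\S4.8]{Fbook}.

\begin{theorem}
\label{thm:product}
Let $\cV$ be a family of complete fields on a complex manifold $Z$, and let $W$ lie in the closure of the Lie algebra generated by $\cV$. If the flow of $W$ starting in a compact set $Q$ exists for all times in $I$, then its time-one map is a uniform limit on $Q$ of finite compositions of flow maps of fields in $\cV$.
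\end{theorem}

\section{Contracting along arcs}
\label{sec:contract}

Arcs in $\cR$ are compact, embedded and piecewise smooth. We show that a map in $\cF$ can be deformed to a distant constant while $\tau$ almost never drops below its original values along given arcs.

\begin{proposition}
\label{prop:contract}
Let $\Gamma\subset\cR$ be a finite union of disjoint arcs, and let $f\in\cF$, $c\in\RR$ and $\varepsilon>0$. There is a holomorphic map $F:\CC\times\cR\to X$ such that
\begin{enumerate}
\item $F(1,\cdot)=f$, and $F(0,\cdot)$ is a constant $p$ with $\tau(p)>c$;
\item $\tau(F(t,z))>\tau(f(z))-\varepsilon$ for all $t\in I$ and $z\in\Gamma$.
\end{enumerate}
\end{proposition}

We first deform a path in $X$, and then lift the deformation to a Euclidean space. Let $J$ be a compact interval.

\begin{lemma}
\label{lem:morse}
Every path $\gamma_0:J\to X$ admits a homotopy $\gamma_t$, $t\in I$, with $\tau\circ\gamma_t>\tau\circ\gamma_0-\varepsilon$ for all $t$, and $\tau\circ\gamma_1>c$.
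\end{lemma}

\begin{proof}
Consider the upward gradient flow of $\tau$, cut off outside $\{\tau\leq c+1\}$. A trajectory which stays in $\{\tau\leq c\}$ lies in the stable manifold of one of the finitely many critical points in this ball. These manifolds have real dimension at most $n$. As $n+1<2n$, an arbitrarily small deformation moves $\gamma_0$ off all of them. Now apply the flow. It never decreases $\tau$, and by compactness it carries the whole path into $\{\tau>c\}$ in finite time.
\end{proof}

\begin{lemma}
\label{lem:lift}
For every homotopy $\gamma_t:J\to X$, $t\in I$, there are a spray $\sigma$ and a homotopy $w_t:J\to\CC^M$ with $w_0=0$ and $\sigma(w_t,\gamma_0)=\gamma_t$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be a spray which is dominating on the image $Q$ of the homotopy. Apply the inverse function theorem to $\sigma_0(\cdot,x)$, restricted to the orthogonal complement of the kernel of its differential at $0$. This gives $\delta>0$ and a continuous map $w(x,y)$, defined for $x,y\in Q$ with $|x-y|<\delta$, such that $\sigma_0(w(x,y),x)=y$ and $w(x,x)=0$. Choose $l$ so that $|\gamma_t-\gamma_{t'}|<\delta$ whenever $|t-t'|\leq1/l$. Let $\sigma$ be the composition of $l$ copies of $\sigma_0$ with independent parameters, and put
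\[
w_t=\bigl(w(\gamma_{(i-1)t/l},\gamma_{it/l})\bigr)_{i=1,\dots,l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
We may assume that $c>\max_\Gamma\tau\circ f$. Write $f=s\circ h$ with $h:\cR\to\CC^N$. Identify $\Gamma$ with a union of disjoint subintervals of $J$, and extend $h|_\Gamma$ to a path $k:J\to\CC^N$. Apply the two lemmas to $\gamma_0=s\circ k$, and define
\[
s':\CC^{M+N}\to X,\qquad s'(w,v)=\sigma(w,s(v)).
\]
Then $f=s'\circ(0,h)$ and $\gamma_t=s'\circ(w_t,k)$.

Follow the homotopy $(w_t,k)$ by a contraction of the path $(w_1,k)$ along itself to a point. During this contraction the values of $s'$ stay in $\gamma_1(J)\subset\{\tau>c\}$. Restricting to $\Gamma$ and reversing time, we obtain a homotopy $u_t:\Gamma\to\CC^{M+N}$, $t\in I$, where $u_0$ is a constant with $\tau(s'(u_0))>c$, where $u_1=(0,h)|_\Gamma$, and where
\begin{equation}
\label{eq:tau}
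\tau\circ s'\circ u_t>\tau\circ f-\varepsilon\quad\text{on }\Gamma.
\end{equation}

By the Mergelyan--Bishop theorem \cite{Bis}, every continuous function on $\Gamma$ is a uniform limit of functions in $\cO(\cR)$. Given $l$, choose holomorphic maps $h_i:\cR\to\CC^{M+N}$, $0\leq i\leq l$, with $|h_i-u_{i/l}|<1/l$ on $\Gamma$, taking $h_0\equiv u_0$ and $h_l=(0,h)$. Put
\[
F(t,z)=s'\Bigl(\sum_{i=0}^l\binom li t^i(1-t)^{l-i}h_i(z)\Bigr).
\]
This map satisfies (1). By Bernstein's theorem the sum tends to $u_t(z)$ uniformly on $I\times\Gamma$ as $l\to\infty$. So (2) follows from \eqref{eq:tau} for large $l$.
\end{proof}

\section{Approximating across arcs}
\label{sec:attach}

We write $\widehat Y$ for the holomorphically convex hull of a compact set $Y$ in a Stein manifold. For $Y\subset\cR$, the Runge theorem of Behnke and Stein says that $\widehat Y$ is the union of $Y$ and the relatively compact components of $\cR\setminus Y$. If there are no such components, we call $Y$ \emph{Runge}; functions holomorphic near $Y$ are then uniform limits on $Y$ of functions in $\cO(\cR)$. A \emph{compact domain} is a compact subsurface of $\cR$, not necessarily connected, whose boundary consists of finitely many disjoint piecewise smooth Jordan curves.

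\begin{definition}
Two compact domains form an \emph{attaching pair} $(A,B)$ if
\begin{enumerate}
\item $\Gamma=A\cap B$ is a finite union of disjoint arcs in $bA\cap bB$,
\item $B$ and $A\cup B$ are Runge, and
\item all corners of $B$ have interior angle less than $\pi$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:attach}
Let $(A,B)$ be an attaching pair, $T\subset B$ a compact set, and $K\subset L$ balls in $X$. Suppose that $f\in\cF$ satisfies
\[
f(\Gamma)\cap K=\emptyset,\qquad f(\Gamma\cap T)\cap L=\emptyset.
\]
Then $f$ can be approximated uniformly on $A$ by maps $g\in\cF$ with
\[
g(B)\cap K=\emptyset,\qquad g(T)\cap L=\emptyset.
\]
\end{proposition}

We fix these data and put $S=(B\times K)\cup(T\times L)$. Proposition \ref{prop:contract}, applied with a small $\varepsilon$, gives a holomorphic map $F:\CC\times\cR\to X$ with $F(1,\cdot)=f$, $F(0,\cdot)\equiv p\notin L$, and
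\begin{equation}
\label{eq:avoid}
(z,F(t,z))\notin S\qquad\text{for all }t\in I,\ z\in\Gamma.
\end{equation}
We work in the Stein manifold $Z=\CC\times\cR\times X$, with points $(t,z,x)$. Let $\Sigma\subset Z$ be the graph of $F$, and let $\Sigma_A$ be its part over $I\times A$. The proof depends on the following holomorphic cut-off functions.

\begin{lemma}
\label{lem:cutoff}
There are $\chi_k\in\cO(Z)$ which converge uniformly to $1$ on a neighbourhood of $\Sigma_A$, and to $0$ on a neighbourhood of $I\times S$.
\end{lemma}

To find them we use Rossi's local maximum principle \cite{Ros}; a short proof of it is given in \cite{Rosay}.

\begin{theorem}
\label{thm:rossi}
Let $Y$ be a compact set in a Stein manifold. Every relatively open subset of $\widehat Y$ which is disjoint from $Y$ lies in the hull of its relative boundary in $\widehat Y$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:cutoff}]
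Since $B$ is Runge, $\widehat S\subset B\times X$. Hence
\[
E=\{z\in\cR:(z,F(t,z))\in\widehat S\text{ for some }t\in I\}
\]
is a compact subset of $B$.

\smallskip
1. \emph{The set $E$ is disjoint from $A$.}
By \eqref{eq:avoid} it suffices to show that a point $(z_0,x_0)\notin S$ with $z_0\in bB$ does not belong to $\widehat S$. By the Weierstrass theorem on $\cR$, there is $\zeta\in\cO(\cR)$ with a simple zero at $z_0$ and no other zeros. At $z_0$ the domain $B$ is smooth or has a convex corner. So for a suitable small $a\neq0$, the closed disc with centre $a$ and radius $|a|$ meets $\zeta(B)$ only at $0$. The function $q=a/(a-\zeta)$ is holomorphic near $B$, with $q(z_0)=1$ and $|q|<1$ on $B\setminus\{z_0\}$.

The fibre of $S$ over $z_0$ is $K$ or $L$. Choose $u\in\cO(X)$ with $u(x_0)=1$ and $|u|<1$ on this fibre. On $S$ the sequence $|q(z)^ku(x)|$ is nonincreasing, and at each point it is eventually less than $1$. By compactness, $\max_S|q^ku|<1$ for some $k$, while $q^ku=1$ at $(z_0,x_0)$. Approximating $q$ on $B$ by functions in $\cO(\cR)$ shows that $(z_0,x_0)\notin\widehat S$.

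\smallskip
2. \emph{The set $E'=\widehat{A\cup E}\setminus A$ is compact.}
Along each boundary curve of $A$ take an open outer collar, thin enough to miss $E$. The collar is not contained in $B$, since $\Gamma$ contains no closed curve. So it meets a component of $\cR\setminus(A\cup B)$, and no such component is relatively compact. The collar therefore lies in a component of $\cR\setminus(A\cup E)$ which is not relatively compact. Thus $E'$ is obtained from $\widehat{A\cup E}$ by removing an open set, namely the union of $A$ and the collars.

\smallskip
3. \emph{If $H$ is the hull of $Y=\Sigma_A\cup(I\times S)$, then $H\setminus\Sigma_A$ is compact.}
Since $I$ is polynomially convex, $t\in I$ on $H$, and $I\times\widehat S$ is $\cO(Z)$-convex. For a point $y\notin\Sigma\cup(I\times\widehat S)$, choose $u,v\in\cO(Z)$ with $u(y)=v(y)=1$, $u|_\Sigma=0$, and $|v|<1$ on $I\times\widehat S$. Then $|uv^k|<1$ on $Y$ for large $k$, so $y\notin H$. Consequently the set
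\[
U=H\setminus\bigl(\Sigma_A\cup(I\times\widehat S)\bigr)
\]
is contained in $\Sigma$. It is relatively open in $H$ and disjoint from $Y$. Its relative boundary lies in $\Sigma_A\cup(\Sigma\cap(I\times\widehat S))$, where $z\in A\cup E$. By Theorem \ref{thm:rossi}, we have $z\in\widehat{A\cup E}$ on $U$. As $U\subset\Sigma$ misses $\Sigma_A$, we even have $z\in E'$ on $U$. By step 1, $I\times\widehat S$ misses $\Sigma_A$ too. Hence
\[
H\setminus\Sigma_A=H\cap\bigl((I\times\widehat S)\cup(I\times E'\times X)\bigr),
\]
and this set is compact.

\smallskip
The function which is $1$ near $\Sigma_A$ and $0$ near $H\setminus\Sigma_A\supset I\times S$ is therefore holomorphic near $H$. Apply the Oka--Weil theorem to it on a small compact $\cO(Z)$-convex neighbourhood of $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:attach}]
By Lemma \ref{lem:operators} and Theorem B there are $a_j\in\cO(\CC\times\cR)$ with $\partial F/\partial t=\sum_ja_j\cdot(P_j(1)\circ F)$. For $\chi\in\cO(Z)$ define a vector field on $Z$ by
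\[
W_\chi=\frac{\partial}{\partial t}+\sum_ja_j(t,z)\,P_j(\chi),
\]
where $P_j$ acts in the variable $x$. The curves $t\mapsto(t,z,F(t,z))$ are trajectories of $W_1$, and the curves $t\mapsto(t,z,x)$ are trajectories of $W_0$.

Let $\cV$ consist of $\partial/\partial t$ and all fields $b(t,z)V(x)$, where $b\in\cO(\CC\times\cR)$ and $V$ is complete on $X$. These fields are complete on $Z$. Since $[V,bV']=b[V,V']$ for fields $V,V'$ on $X$, the Lie algebra generated by $\cV$ contains $b\cdot\Lie(X)$ for all $b$. Every $\chi\in\cO(Z)$ is a limit of finite sums $\sum_ib_i(t,z)u_i(x)$ of holomorphic products: extend $\chi$ to $\CC\times\cR\times\CC^m$ and expand in powers of $x$. As $P_j(b_iu_i)=b_iP_j(u_i)$, Lemma \ref{lem:operators} shows that $W_\chi$ lies in the closure of this Lie algebra.

Take the functions $\chi_k$ from Lemma \ref{lem:cutoff}. By the Cauchy estimates, $W_{\chi_k}\to W_1$ near $\Sigma_A$, and $W_{\chi_k}\to W_0$ near $I\times S'$ for some compact neighbourhood $S'$ of $S$. Since $p\notin L$, we can choose $S'$ disjoint from $\cR\times\{p\}$. For large $k$, the flow of $W_{\chi_k}$ starting in $\{0\}\times(S'\cup(A\times\{p\}))$ thus exists up to time one. It converges uniformly to the flow of $W_0$ on the first part of this set, and to the flow of $W_1$ on the second.

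Approximate the time-one maps on this set to within $1/k$, using Theorem \ref{thm:product}. A composition of flow maps of fields in $\cV$ sends $(0,z,x)$ to $(\mathrm{const},z,\sigma(h(z),x))$, where $\sigma$ is a spray and $h$ is holomorphic on $\cR$. So we obtain automorphisms
\[
\Phi_k(z,x)=\bigl(z,\sigma_k(h_k(z),x)\bigr)
\]
of $\cR\times X$ which tend to the identity uniformly on $S'$, and for which the maps $g_k=\sigma_k(h_k,p)\in\cF$ tend to $F(1,\cdot)=f$ uniformly on $A$.

By Rouch\'e's theorem, $\Phi_k(S')\supset S$ for large $k$. The graph of $g_k$ is $\Phi_k(\cR\times\{p\})$, which is disjoint from $\Phi_k(S')$ because $\Phi_k$ is injective. Hence this graph misses $S$, as required.
\end{proof}

\section{Main theorem and Applications}

\begin{theorem}
\label{thm:main}
Suppose that $\cR$ is an open Riemann surface, and that the Stein manifold $X$ has the density property or the volume density property.
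\begin{itemize}
\item[(a)] For $\dim X\geq3$, the surface $\cR$ embeds properly holomorphically into $X$.
\item[(b)] For $\dim X=2$, it immerses properly holomorphically into $X$.
\end{itemize}
\end{theorem}

Call a holomorphic map $\cR\to X$ \emph{regular} on a set $D$ if its differential has no zero on $D$ and, in case $n\geq3$, it is injective on $D$. Besides Proposition \ref{prop:attach} we need the usual general position argument (cf.\ \cite[Chapter 8]{Fbook}). We include it to show that it does not lead out of $\cF$.

\begin{lemma}
\label{lem:generic}
Let $D\subset\cR$ be compact. Every $f\in\cF$ is a uniform limit on $D$ of maps in $\cF$ which are regular on $D$.
\end{lemma}

\begin{proof}
Choose a spray $\sigma:\CC^N\times X\to X$ dominating on $f(D)$, and a holomorphic map $e:\cR\to\CC^k$ which is an injective immersion near $D$. For $\lambda$ in the space $\Lambda$ of affine maps $\CC^k\to\CC^N$, put $f_\lambda=\sigma(\lambda\circ e,f)\in\cF$. We can prescribe the $1$-jet of $\lambda\circ e$ at any point of $D$, or its values at any two points. Hence the maps
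\[
\lambda\mapsto j^1_zf_\lambda\qquad\text{and}\qquad\lambda\mapsto(f_\lambda(z),f_\lambda(z'))
\]
are submersions at $\lambda=0$ for $z\neq z'$ in $D$.

For small $\lambda$ and $z$ near $D$, the pairs $(\lambda,z)$ with $df_\lambda(z)=0$ thus form a manifold of dimension $\dim\Lambda+1-n<\dim\Lambda$. Its projection to $\Lambda$ has measure zero, so $f_\lambda$ is an immersion on $D$ for almost all small $\lambda$.

If $n\geq3$, start again with such an immersion as $f$. There is $\delta>0$ such that, for all small $\lambda$, the map $f_\lambda$ separates points $z,z'\in D$ with $0<\dist(z,z')<\delta$. The pairs in $D\times D$ with $\dist(z,z')\geq\delta$ form a compact set. Near this set and for small $\lambda$, the equation $f_\lambda(z)=f_\lambda(z')$ defines a manifold of dimension $\dim\Lambda+2-n<\dim\Lambda$. So $f_\lambda$ is regular on $D$ for almost all small $\lambda$.
\end{proof}

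\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K_j=\{\tau\leq j\}$. Exhaust $\cR$ by smoothly bounded compact Runge domains $D_j\subset D_{j+1}^\circ$, $j\geq1$, for instance by regular sublevel sets of a strictly subharmonic exhaustion function. Let $M_j=D_{j+1}\setminus D_j^\circ$.

\smallskip
1. \emph{Two attachments lead from $D_j$ to $D_{j+1}$.}
Since $D_j$ is Runge, each component of $M_j$ meets $bD_{j+1}$. Join each boundary curve of $D_j$ to $bD_{j+1}$ by one smooth arc in $M_j$ which meets $bM_j$ transversally and only at its ends. Cutting a connected surface along an arc between two different boundary curves leaves it connected. So the arcs can be chosen successively to be disjoint, and together they disconnect no component of $M_j$. Thicken them to thin disjoint closed rectangles, with short sides on $bD_j$ and $bD_{j+1}$ and with long sides transversal to these curves. Let $B_1$ be the union of the rectangles, and let $B_2=\overline{M_j\setminus B_1}$. We claim that
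\[
(D_j,B_1)\qquad\text{and}\qquad(D_j\cup B_1,B_2)
\]
are attaching pairs.

The corners of $B_1$ and $B_2$ are convex by transversality. The first pair meets in the inner short sides. The second pair meets in one arc for each boundary curve of $D_j$; this arc runs down one long side of the rectangle, around the curve, and up the other long side. Finally, as $D_{j+1}=D_j\cup B_1\cup B_2$ is Runge, a compact set $Y\subset D_{j+1}$ is Runge if every point of $D_{j+1}\setminus Y$ can be joined to $bD_{j+1}$ outside $Y$. For $Y=B_1$ and $Y=D_j\cup B_1$ this is done through $M_j\setminus B_1$, and for $Y=B_2$ through the rectangles.

\smallskip
2. \emph{Every $f_j\in\cF$ with $f_j(bD_j)\cap K_j=\emptyset$ can be approximated uniformly on $D_j$ by maps $f_{j+1}\in\cF$ which are regular on $D_{j+1}$ and satisfy}
\begin{equation}
\label{eq:step}
f_{j+1}(M_j)\cap K_j=\emptyset,\qquad f_{j+1}(bD_{j+1})\cap K_{j+1}=\emptyset.
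\end{equation}
We use Proposition \ref{prop:attach} twice, with $K=K_j$, $L=K_{j+1}$ and $T=T_i:=B_i\cap bD_{j+1}$. For the first pair, $\Gamma\subset bD_j$ and $\Gamma\cap T_1=\emptyset$. We get a map in $\cF$, close to $f_j$ on $D_j$, which avoids $K_j$ on $bD_j\cup B_1$ and avoids $K_{j+1}$ on $T_1$. For the second pair, $\Gamma\subset bD_j\cup B_1$ and $\Gamma\cap T_2\subset T_1$, so the proposition applies to this new map. If the approximation on $D_j\cup B_1$ is close enough, the result satisfies \eqref{eq:step}. These conditions are open, and Lemma \ref{lem:generic} adds regularity.

\smallskip
3. \emph{Passing to the limit.}
Start with a constant map $f_1$ with value outside $K_1$, and with $\varepsilon_1=1$. Given $f_j$ and $\varepsilon_j$, take $f_{j+1}$ from step 2 with $|f_{j+1}-f_j|<\varepsilon_j$ on $D_j$. Then choose $0<\varepsilon_{j+1}<\varepsilon_j/2$ so small that every holomorphic map within $2\varepsilon_{j+1}$ of $f_{j+1}$ on $D_{j+1}$ is regular on $D_j$ and avoids $K_j$ on $M_j$.

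The sequence $f_j$ converges locally uniformly to a holomorphic map $f:\cR\to X$, and $|f-f_{j+1}|<2\varepsilon_{j+1}$ on $D_{j+1}$ for all $j$. Thus $f$ is regular on $\cR$, and $f^{-1}(K_j)\subset D_j$ for all $j$. So $f$ is a proper immersion. For $n\geq3$ it is also injective, hence an embedding.
\end{proof}

We recall the two applications given in \cite{AW}. The first was also obtained by Alarc\'on and L\'opez \cite{AlLo}.

\begin{corollary}
On every open Riemann surface there is a proper harmonic map to $\RR^2$.
\end{corollary}

\begin{proof}
By \cite{V1}, Theorem \ref{thm:main} applies to $(\CC^*)^2$. Compose the resulting immersion with the proper pluriharmonic map $(x_1,x_2)\mapsto(\log|x_1|,\log|x_2|)$.
\end{proof}

The second uses the case $\cR=\CC$. Andrist \cite{And} proved that a Stein manifold which contains a properly embedded complex line is determined by its semigroup of holomorphic self-maps, up to a biholomorphic or antibiholomorphic map. By Theorem \ref{thm:main}, this covers all Stein manifolds of dimension at least $3$ with the density or volume density property.

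\end{document}
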